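# A short proof of the eigenfunction expansion for discrete symplectic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zemánek proved an eigenfunction expansion for discrete symplectic systems with general linear dependence on the spectral parameter. His proof uses Weyl–Titchmarsh theory and complex analysis, and assumes the Weak Atkinson condition. We give a proof in three steps: sum by parts, compare coefficients, and diagonalize one Hermitian form. The argument also shows that the expansion holds without the Atkinson condition.

## 1. The theorem

Fix integers $n\ge1$ and $N\ge0$. Let $J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}$, so that $J^*=J^{-1}=-J$. For $0\le k\le N$, let $S_k$ and $\Psi_k$ be complex $2n\times2n$ matrices with

$$
S_k^*JS_k=J,\qquad \Psi_k=\Psi_k^*\ge0,\qquad \Psi_kJ\Psi_k=0. \tag{1}
$$

The associated discrete symplectic system is

$$
z_k=(S_k+\lambda V_k)z_{k+1}\quad(0\le k\le N),\qquad V_k=-J\Psi_kS_k. \tag{$S_\lambda$}
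$$

This is the setting of [Z, Hypothesis 2.2]. The introduction of [Z] phrases the hypotheses in terms of $V_k$, and the appendix below checks that they imply (1).

A *sequence* means $z=(z_0,\dots,z_{N+1})$ with $z_k\in\mathbb C^{2n}$. For $0\le k\le N$ put

$$
(Lz)_k=J(z_k-S_kz_{k+1}),\qquad (\Psi z)_k=\Psi_kz_k,
$$

and define

$$
\langle w,z\rangle=\sum_{k=0}^N w_k^*\Psi_kz_k,\qquad \|z\|=\langle z,z\rangle^{1/2},\qquad \rho=\sum_{k=0}^N\operatorname{rank}\Psi_k .
$$

Call $z$ *null* if $\|z\|=0$, or equivalently $\Psi z=0$. A null sequence is orthogonal to every sequence.

Fix $\alpha,\beta\in\mathbb C^{n\times2n}$ with $\alpha\alpha^*=\beta\beta^*=I$ and $\alpha J\alpha^*=\beta J\beta^*=0$. Define

$$
\begin{aligned}
X&=\{z:\ \alpha z_0=0=\beta z_{N+1}\},\\
D&=\{z\in X:\ Lz=\Psi f\text{ for some sequence }f\},\\
K&=\{z\in X:\ Lz=0,\ \Psi z=0\}.
\end{aligned}
$$

Thus $D$ consists of the solutions of all the nonhomogeneous boundary value problems. An *eigenfunction* is a nonzero $z\in X$ that solves $(S_\lambda)$ for some $\lambda\in\mathbb C$. Let $r$ be the maximal number of linearly independent eigenfunctions.

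The *Weak Atkinson condition* says that, for some $\lambda$, no nonzero solution of $(S_\lambda)$ with $z_0\in\operatorname{ran}J\alpha^*=\ker\alpha$ is null.

**Theorem.** Assume (1).

**(a)** There are orthonormal eigenfunctions $\varphi^1,\dots,\varphi^m$, with real eigenvalues $\lambda_1,\dots,\lambda_m$, such that every $z\in D$ satisfies

$$
\Big\|z-\sum_{j=1}^m c_j\varphi^j\Big\|=0
\quad\text{and}\quad
\|z\|^2=\sum_{j=1}^m|c_j|^2,
\qquad\text{where } c_j=\langle\varphi^j,z\rangle. \tag{2}
$$

**(b)** We have $0\le m\le\rho\le n(N+1)$. For each $\lambda\in\mathbb C$, the solutions of $(S_\lambda)$ in $X$ form the space $K\oplus\operatorname{span}\{\varphi^j:\lambda_j=\lambda\}$. Moreover $r=m+\dim K\le n(N+2)$.

**(c)** Under the Weak Atkinson condition, all eigenvalues are real and $r=m\le\min\{n(N+1),\rho\}$. In this case (2) holds for every orthonormal system of $r$ eigenfunctions.

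The main theorem of [Z] (Theorem 1.2, stated precisely as Theorem 3.3) consists of (a) and (c) under the Weak Atkinson condition, together with the unconditional bound $r\le2n(N+2)$.

## 2. Previous results and what is new

**Special weights.** Bohner, Došlý and Kratz [BDK] proved an expansion theorem for weights of block form $\operatorname{diag}(W_k,0)$, by way of a Rayleigh principle. For singular $W_k$ their theorem concerns a larger class of sequences than $D$; see [Z, Remark 3.4]. It is a different result, and we do not reprove it.

**The published proof.** For general weights, the only proof I know in print is Zemánek's [Z], which follows Atkinson [At, Chapter 9]. It has the following stages.

1. Construct the Green kernel and the Weyl–Titchmarsh function.
2. Use the theory of Nevanlinna functions to show that their poles are simple, and compute the residues.
3. Bound the remainder of a truncated expansion, using a power series for the resolvent, Cauchy's estimates and an iterated Cauchy–Schwarz inequality.
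4. Treat the eigenvalue $0$ by perturbation, and pass to the limit.

**Other available routes.** One can shorten that proof by the classical device of diagonalizing the Green operator. This still requires finding a real non-eigenvalue and solving the boundary value problem there. Without the Atkinson condition no such point need exist, since every complex number can be an eigenvalue [Z, Example 2.8(i)].

One can also use linear relations in the quotient by the null sequences. Clark and Zemánek constructed the minimal and maximal relations [CZ] and characterized the self-adjoint extensions, in [ZC1] under the stronger form of the Atkinson condition and in [ZC2] through boundary triplets. One then splits off the multivalued part, as in Arens [Ar], and applies the spectral theorem.

**What is new.** The proof below needs no fundamental matrix, resolvent, Weyl function, complex analysis or extension theory. Beyond basic linear algebra, it uses only the fact that a Hermitian form on a finite-dimensional inner product space is diagonal in some orthonormal basis. It also gives (a) and (b) with no Atkinson condition, which to my knowledge is new for these systems.

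**Credit for the ideas.** Identity (6) below is the known Lagrange identity [CZ]. The Lemma is a discrete version of the classical du Bois-Reymond multiplier argument. It corresponds to the property $(\operatorname{dom}T)^\perp=\operatorname{mul}T$ of a self-adjoint relation $T$ [Ar], and the simplification comes from checking this one property directly. Shi [S] used diagonalization on a suitable space of sequences for Hamiltonian difference systems. For differential systems, expansions without definiteness are known; see Ghatasheh and Weikard [GW]. No result from these works is assumed below.

## 3. Proof of the theorem

We begin with two observations. Since $w_k-S_kw_{k+1}=-J(Lw)_k$ and $\Psi_kJ\Psi_k=0$,

$$
(Lw)_k\in\operatorname{ran}\Psi_k\quad\Longrightarrow\quad \Psi_kw_k=\Psi_kS_kw_{k+1}. \tag{3}
$$

System $(S_\lambda)$ reads $(Lz)_k=\lambda\Psi_kS_kz_{k+1}$. By (3), it is equivalent to $Lz=\lambda\Psi z$.

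Next, $\ker\alpha$ contains $\operatorname{ran}J\alpha^*$, and both spaces have dimension $n$, so they are equal. As $x^*J(J\alpha^*)=-(\alpha x)^*$, we obtain

$$
\alpha x=0\quad\Longleftrightarrow\quad x^*Jy=0\ \text{ for all }y\in\ker\alpha. \tag{4}
$$

The same holds for $\beta$.

### Step 1. Sum by parts

For any two sequences $w,z$,

$$
\sum_{k=0}^N\Big[(S_kw_{k+1})^*(Lz)_k-(Lw)_k^*z_k\Big]=w_0^*Jz_0-w_{N+1}^*Jz_{N+1}. \tag{5}
$$

Indeed, by $S_k^*JS_k=J$, the $k$-th summand equals $w_k^*Jz_k-w_{k+1}^*Jz_{k+1}$.

If $Lz=\Psi f$ and $Lw=\Psi g$, then (3) turns (5) into

$$
\langle w,f\rangle-\langle g,z\rangle=w_0^*Jz_0-w_{N+1}^*Jz_{N+1}. \tag{6}
$$

For $w,z\in D$ the right side vanishes by (4). Hence

$$
q(w,z):=\sum_{k=0}^Nw_k^*(Lz)_k=\langle w,f\rangle
$$

is a Hermitian form on $D$.

### Step 2. Compare coefficients

**Lemma.** If $\langle g,z\rangle=0$ for all $z\in D$, then $Lw=\Psi g$ for some null sequence $w\in X$.

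*Proof.* Since $\operatorname{ran}\Psi_k=(\ker\Psi_k)^\perp$, the space $D$ is the common kernel in $X$ of the functionals $z\mapsto u^*(Lz)_k$, where $0\le k\le N$ and $u\in\ker\Psi_k$. The functional $\langle g,\cdot\rangle$ vanishes on this common kernel, so it is a linear combination of them. That is, there are $u_k\in\ker\Psi_k$ with

$$
\langle g,z\rangle=\sum_{k=0}^Nu_k^*(Lz)_k\qquad\text{for all }z\in X.
$$

Put $w_{k+1}=S_k^{-1}u_k$ for $0\le k\le N$. Put $w_0=u_0-J\Psi_0g_0$, so that $(Lw)_0=\Psi_0g_0$. Then (5) becomes

$$
\sum_{k=1}^N\big(\Psi_kg_k-(Lw)_k\big)^*z_k=w_0^*Jz_0-w_{N+1}^*Jz_{N+1}\qquad\text{for all }z\in X.
$$

The vectors $z_1,\dots,z_N\in\mathbb C^{2n}$, $z_0\in\ker\alpha$ and $z_{N+1}\in\ker\beta$ can be chosen independently. Varying the interior ones gives $Lw=\Psi g$. Varying the two endpoints gives $w\in X$, by (4). Finally, (3) gives $\Psi_kw_k=\Psi_ku_k=0$. ∎

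### Step 3. Diagonalize

Write $D=D_0\oplus D_1$, where $D_0$ is the space of null sequences in $D$ and $D_1$ is any complement. On $D_1$ the form $\langle\cdot,\cdot\rangle$ is positive definite and $q$ is Hermitian. So $D_1$ has a basis $e^1,\dots,e^m$, possibly empty, with

$$
\langle e^i,e^j\rangle=\delta_{ij},\qquad q(e^i,e^j)=\lambda_j\delta_{ij},\qquad\lambda_j\in\mathbb R .
$$

Write $Le^j=\Psi f^j$. Since $\langle e^i,f^j\rangle=q(e^i,e^j)$, the sequence $\lambda_je^j-f^j$ is orthogonal to every $e^i$, and hence to all of $D$. The Lemma gives a null $w^j\in X$ with $Lw^j=\Psi(\lambda_je^j-f^j)$. Then $\varphi^j:=e^j+w^j$ lies in $X$ and satisfies

$$
L\varphi^j=\lambda_j\Psi e^j=\lambda_j\Psi\varphi^j .
$$

Adding null sequences changes no inner product, so the $\varphi^j$ are orthonormal eigenfunctions.

Every $z\in D$ differs by a null sequence from some $\sum c_je^j$, and therefore from $\sum c_j\varphi^j$. Taking inner products gives $c_j=\langle\varphi^j,z\rangle$ and $\|z\|^2=\sum|c_j|^2$. This proves (a).

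### The counting statements

**(b)** The $\Psi\varphi^j$ are linearly independent elements of $\prod_k\operatorname{ran}\Psi_k$, so $m\le\rho$. Since $J\operatorname{ran}\Psi_k\subseteq\ker\Psi_k$, we have $\operatorname{rank}\Psi_k\le n$. Hence $\rho\le n(N+1)$.

Let $z\in X$ satisfy $Lz=\lambda\Psi z$. Then (6) with $w=\varphi^j$ gives $(\lambda-\lambda_j)c_j=0$, so only indices with $\lambda_j=\lambda$ contribute to (2). The null remainder $y=z-\sum c_j\varphi^j$ therefore satisfies $Ly=\lambda\Psi y=0$, which means $y\in K$. Conversely, elements of $K$ solve every $(S_\lambda)$.

No nontrivial combination of the $\varphi^j$ is null, so the sum in (b) is direct and $r=m+\dim K$. An element of $K$ is determined by $z_0\in\ker\alpha$, so $\dim K\le n$.

**(c)** Elements of $K$ are null solutions of every $(S_\lambda)$ with $\alpha z_0=0$. The Weak Atkinson condition thus forces $K=0$. By (b), the eigenvalues are exactly the $\lambda_j$, and $r=m$. Any orthonormal system of $r$ eigenfunctions is then an orthonormal basis of $\operatorname{span}\{\varphi^j\}$, so it gives the same sums in (2). ∎

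## 4. Three consequences

The proof of the theorem is complete. This section shows that a Rayleigh principle and the two finite-interval applications in [Z] also follow quickly.

**Rayleigh principle.** Order the eigenvalues so that $\lambda_1\le\dots\le\lambda_m$. If $z\in D$ and $Lz=\Psi f$, then (6) gives $\langle\varphi^j,f\rangle=\lambda_jc_j$. By (2), $q(z,z)=\langle z,f\rangle=\sum\lambda_j|c_j|^2$. Therefore

$$
\lambda_j=\min\big\{q(z,z):\ z\in D,\ \|z\|=1,\ z\perp\varphi^1,\dots,\varphi^{j-1}\big\}.
$$

The variational approach was set aside in [Z] because the usual space of admissible sequences depends on $\lambda$ for general weights. The space $D$ does not depend on $\lambda$.

**Pointwise expansion** ([Z, Corollary 3.6]). Suppose that $\lambda$ is not an eigenvalue and that $g$ differs from an element of $D$ by a null sequence. Then the unique solution in $X$ of $Lz=\lambda\Psi z+\Psi g$ is

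$$
z=\sum_{j=1}^m\frac{\langle\varphi^j,g\rangle}{\lambda_j-\lambda}\,\varphi^j .
$$

Indeed, $L-\lambda\Psi$ is injective on $X$. It maps this sum to $\Psi\sum\langle\varphi^j,g\rangle\varphi^j$, which equals $\Psi g$ by (2).

**The Weyl–Titchmarsh function** ([Z, Theorem 3.7]). Assume $K=0$, as holds under the Weak Atkinson condition, and let $\lambda\notin\mathbb R$. By (b), the map $z\mapsto(\alpha z_0,\beta z_{N+1})$ is injective on the $2n$-dimensional solution space of $(S_\lambda)$. So there is a unique $2n\times n$ matrix solution $Y(\lambda)$ with $\alpha Y_0=I$ and $\beta Y_{N+1}=0$.

Define the Weyl–Titchmarsh function $M$ and vectors $\eta_j\in\mathbb C^n$ by

$$
Y_0(\lambda)=\alpha^*-J\alpha^*M(\lambda),\qquad \varphi_0^j=-J\alpha^*\eta_j .
$$

Applying (6) column by column gives

$$
\langle\varphi^j,Y(\lambda)\rangle=\frac{\eta_j^*}{\lambda_j-\lambda},\qquad
M(\lambda)-M(i)^*=(\lambda+i)\langle Y(i),Y(\lambda)\rangle .
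$$

Thus $R(\lambda)=Y(\lambda)-\sum_j\varphi^j\eta_j^*/(\lambda_j-\lambda)$ is orthogonal to every $\varphi^j$. The columns of $R(\lambda)-R(i)$ lie in $D$, so they are null by (2). With $B=\langle R(i),R(i)\rangle\ge0$, it follows that

$$
M(\lambda)=M(i)^*+(\lambda+i)B+\sum_j\Big(\frac1{\lambda_j-\lambda}-\frac1{\lambda_j+i}\Big)\eta_j\eta_j^* .
$$

At $\lambda=i$ this says $\operatorname{Im}M(i)=B+\sum_j\eta_j\eta_j^*/(1+\lambda_j^2)$. Substituting $M(i)^*=\operatorname{Re}M(i)-i\operatorname{Im}M(i)$, we obtain

$$
M(\lambda)=\operatorname{Re}M(i)+\lambda B+\sum_j\Big(\frac1{\lambda_j-\lambda}-\frac{\lambda_j}{1+\lambda_j^2}\Big)\eta_j\eta_j^* .
$$

In particular, $B=\lim_{\mu\to\infty}M(i\mu)/(i\mu)$. This is the integral representation in [Z], whose spectral function is the step function with jump $\sum_{\lambda_j=t}\eta_j\eta_j^*$ at $t$.

## Appendix. The hypotheses in terms of $V_k$

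Drop the index $k$. Theorem 1.2 of [Z] assumes that $S^*JS=J$, that $V^*JS$ is Hermitian, that $V^*JV=0$, and that $\Psi:=JSJV^*J\ge0$.

From $S^{-1}=-JS^*J$ we get $\Psi^*=JVS^{-1}$. Hence $S^*\Psi^*S=-(V^*JS)^*$ is Hermitian, so $\Psi=\Psi^*$ and $V=-J\Psi S$. Finally, $S^*\Psi J\Psi S=V^*JV=0$. Thus (1) holds.
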